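\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand*{\E}{\mathbb{E}}

\title{Costlier search lowers prices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinsalu (2020) finds that duopoly prices fall in the search cost when
consumers know their valuations and search only for a price. This paper proves
the result in two short steps, with no lemmas. Among consumers with the same
outside option, the assumed inequality says exactly that costlier search lowers
marginal profit. Complementarity and stability then pass the sign on to prices.
The inequality is needed only at outside options above the search cost. The
range in the original statement covers these except in one case, and an example
shows that in that case the original statement can fail.
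\end{abstract}

A patient usually knows which of two dentists has the better location and
hours, but must ask for a quote to learn the fee of the one she does not use.
By taking that trouble, she reveals that a fee slightly above her expectation
would not send her away. \cite{heinsalu2020} turns this observation into a
theorem: costlier search leaves each firm fewer such visitors to hold up, so
prices fall.\footnote{All comparisons refer to the arXiv text of April 2020,
in which the main result is Theorem~3. The proofs in later versions, including
the one in \emph{Economic Theory}, were not consulted.}

The present paper gives a shorter proof. The idea is to group consumers by
their outside option, whichever firm they start at. The search cost moves
nobody between groups, and within a group it shifts only two purchase
thresholds. The hypothesis of the theorem is then just the sign of the effect
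on marginal profit from that group. This yields one inequality per firm, and
substituting one into the other finishes the proof.

The statement needs one correction. Its inequality is originally imposed on an
interval that omits some relevant consumers when a price $P_j$ and the search
cost $s$ satisfy $P_j<s<1-P_j$. Outside that case, the original theorem is
proved here under a weaker hypothesis. Inside it, the original statement is
false in general, and the theorem is proved with the interval corrected.

Hold-up of searching consumers goes back to \cite{diamond1971}. The model, the
inequality and the plan of signing the shift in the first-order condition are
due to \cite{heinsalu2020}. His argument derives demand under mixed strategies,
computes the first, second and cross derivatives of profit in a lemma, and
compares two integrals over different ranges. It signs one firm's response and
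appeals to strategic complementarity for the equilibrium response. The proof
below needs no second-order condition, no formula for a cross derivative, no
comparison of integrals and no result on supermodular games.

Describing search as a discrete choice against a best alternative is familiar
from \cite{armstrong2017} and \cite{choi+2018}. Signing comparative statics by
stability is the correspondence principle of \cite{samuelson1947}, applied to
oligopoly by \cite{dixit1986} and to strategic complements by
\cite{echenique2002} and \cite{christensen2015}. The second step of the proof is
an elementary instance of that principle and is written out in full.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:results} proves the
theorem and then explains the correction. Section~\ref{sec:extensions} draws
two further conclusions from the same argument, and
Section~\ref{sec:discussion} concludes.

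\section{Duopoly with known valuations}
\label{sec:model}

Firms $X$ and $Y$ have unit costs $c_i<1$ and choose pure prices
$P_i\in[c_i,1]$ at the same time. The rival of $i$ is $j$. Each of a unit mass
of consumers knows her valuations $v_X,v_Y\in[0,1]$. These are independent,
with cdfs $F_i$ and densities $f_i$ that are zero off their interval supports.
Write $\bar F_i=1-F_i$ and $z^+=\max\{z,0\}$.

A share $\mu_i$ of consumers, drawn independently of valuations, starts at firm
$i$ and sees its price, with $\mu_X+\mu_Y=1$. A consumer may pay $s>0$ to see
the other price, after which she can buy from either firm. Buying yields
valuation minus price and not buying yields zero, less $s$ if she has searched.
In equilibrium, everyone optimises and expectations are correct. A deviation by
a firm does not change what consumers expect of a price they have not seen.

As in the original, the analysis is by calculus. Each firm earns a positive
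profit, so its price is interior.\footnote{A firm that cannot earn a positive
profit is indifferent among all its prices.} The density $f_i$ is continuously
differentiable on a closed interval from just below $P_i$ to the top of its
support, where it may jump to zero.

\section{Demand, marginal profit and the price effect}
\label{sec:results}

From the viewpoint of firm $i$, a consumer's \emph{outside option} is
$w=(v_j-P_j)^+$, the best she can get elsewhere before search costs. Suppose
that firm $i$ is expected to charge $P_i$ and actually charges $p\le P_i+s$.
A consumer who starts at $i$ must pay $s$ to reach $j$, so she buys from $i$
when $v_i-p\ge(w-s)^+$. A consumer who starts at $j$ visits $i$ when
$v_i-P_i-s\ge w$, and then she buys, because $v_i-p\ge w$. Profit is therefore
\[
(p-c_i)\,\E\left[\mu_i\bar F_i\big(p+(w-s)^+\big)
+\mu_j\bar F_i(P_i+s+w)\right],
\]
with the expectation taken over $w$. Denote the two purchase thresholds at
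$p=P_i$ by
\[
x=P_i+(w-s)^+,\qquad y=P_i+s+w.
\]
The first-order condition is $M_i(P_i,P_j,s):=\E[m_i]=0$, where
\begin{align}
\label{m}
m_i=\mu_i\left[\bar F_i(x)-(P_i-c_i)f_i(x)\right]+\mu_j\bar F_i(y)
\end{align}
is the marginal profit from consumers with outside option $w$.

The remaining terms in the theorem have their usual local meanings. The
reaction curve $M_i=0$ has slope
$r_i=-\frac{\partial M_i}{\partial P_j}\big/\frac{\partial M_i}{\partial P_i}$.
Prices are \emph{strategic complements} at an equilibrium if
$\partial M_i/\partial P_j\ge0$ there for both firms. Such an equilibrium is
\emph{stable} if both $M_i$ are continuously differentiable near it,
$\partial M_i/\partial P_i<0$ and $r_Xr_Y<1$.\footnote{\cite{heinsalu2020} does
not define stability. Given complementarity, the definition here is equivalent
to a negative trace and a positive determinant of the Jacobian of the
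adjustment process $\dot P_i=M_i$. It holds in particular if best responses
have slopes below one in the sense of his Lemma~2, because
$\partial M_i/\partial P_i$ is the second derivative of profit in $p$ minus
$\mu_j\E f_i(y)$.}
The Jacobian in prices is then nonsingular, so near a stable equilibrium the
first-order conditions determine prices as differentiable functions of $s$.

\begin{thm}
\label{thm:main}
Consider a stable equilibrium in pure prices that are strategic complements.
If for each firm $i$ and almost all $w$ with $s<w<1-P_j$,
\begin{align}
\label{H}
\mu_if_i(P_i-s+w)+\mu_i(P_i-c_i)f_i'(P_i-s+w)\le\mu_jf_i(P_i+s+w),
\end{align}
then $\frac{dP_i}{ds}\le0$ for both firms.
\end{thm}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Raise $s$ at fixed prices, which leaves every $w$ unchanged. If $w\le s$, then
$x$ stays put and $y$ rises, so $m_i$ weakly falls. If $w>s$, then $x$ falls
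and $y$ rises at unit rate, so $\partial m_i/\partial s$ is the left side
of~(\ref{H}) minus the right side. Hence
\begin{align}
\label{shift}
\frac{\partial M_i}{\partial s}
\le\E\left[\frac{\partial m_i}{\partial s}\right]\le0,
\end{align}
with derivatives taken from the right. The first inequality is Fatou's lemma:
the difference quotients of $m_i$ are bounded above, because $f_i$ and $f_i'$
are bounded and the jump in $f_i$ can only lower $m_i$ as $x$ falls.

Now differentiate $M_i=0$ totally in $s$ and divide by
$\partial M_i/\partial P_i<0$. By~(\ref{shift}), this gives
$\frac{dP_i}{ds}\le r_i\frac{dP_j}{ds}$ for each firm. Since $r_i\ge0$,
\[
\frac{dP_i}{ds}\le r_i\frac{dP_j}{ds}\le r_ir_j\frac{dP_i}{ds},
\]
and $r_ir_j<1$ forces $\frac{dP_i}{ds}\le0$.
\end{proof}

Intuitively, costlier search keeps away some visitors, who would have paid a
small price increase in full. The right side of~(\ref{H}) counts them. It also
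retains some of the firm's own consumers, and the left side is their effect on
the gain from a price increase. For an example, take equal shares and
$f_i(v)=2(1-v)$. For $w>s$ and $0<x<1$, inequality~(\ref{H}) reads
$1-x-(P_i-c_i)\le(1-x-2s)^+$, so it holds whenever the margin is at least $2s$.

The proof is now complete. The following subsection serves only to compare the
two statements of the theorem.

\subsection{The range of the condition}

\cite{heinsalu2020} assumes~(\ref{H}) for all $w\in[0,1-s]$. This includes
every $w$ with $s<w<1-P_j$ unless
\begin{align}
\label{gap}
P_j<s<1-P_j.
\end{align}
So Theorem~\ref{thm:main} implies his theorem whenever neither price
satisfies~(\ref{gap}). His proof also uses the inequality on $s<w<1-P_j$, since
it integrates the left side over $v_j\in[P_j+s,1]$. The next example shows that
no proof can make do with $[0,1-s]$ in all cases. In it, firm $X$ loses
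customers to search but receives no visitors.

\begin{prop}
\label{prop:example}
Let $\mu_X=\mu_Y=\frac12$, $c_X=\frac12$, $c_Y=0$, $\bar F_X(v)=1-v$ and
$\bar F_Y(v)=(1-v)^n$ on $[0,1]$, for an integer $n\ge1$. For all $s$ slightly
below $\frac{n}{n+1}$, there is a stable equilibrium with strategic complements
in which $\frac{dP_X}{ds}>0$. Its prices tend to
$\left(\frac34,\frac1{n+1}\right)$ as $s\uparrow\frac n{n+1}$.
\end{prop}
\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\delta=1-P_Y-s$. Near the stated limit, $P_X+s>1>P_X+\delta$, so for
$\delta\ge0$, averaging~(\ref{m}) gives
\begin{align*}
2M_X&=\tfrac32-2P_X-\tfrac{\delta^{n+1}}{n+1},\\
2M_Y&=(1-P_Y)^{n-1}\big(1-(n+1)P_Y\big)+P_X\delta^n+\tfrac{\delta^{n+1}}{n+1}.
\end{align*}
Solve $M_X=M_Y=0$ with small $\delta>0$ as the parameter. First,
$P_X=\frac34-\frac{\delta^{n+1}}{2(n+1)}$, so $\frac{dP_X}{d\delta}<0$. The
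first term of $2M_Y$ crosses zero with negative slope at $P_Y=\frac1{n+1}$, and
the other terms rise from zero with $\delta$. Thus there is a smooth solution
$P_Y$ near $\frac1{n+1}$ with $\frac{dP_Y}{d\delta}\ge0$. Then $s=1-P_Y-\delta$
has $\frac{ds}{d\delta}\le-1$, so $\frac{dP_X}{ds}>0$.

At fixed $s$, both cross derivatives $\partial M_i/\partial P_j$ equal
$\delta^n/2>0$, while the own derivatives are negative and bounded away from
zero. This gives complementarity and, for small $\delta$, stability.

It remains to rule out large deviations. The monopoly profits
$\frac12(p-\frac12)(1-p)$ and $\frac12p(1-p)^n$ have the unique maximisers
$\frac34$ and $\frac1{n+1}$, and are strictly concave on fixed neighbourhoods of
these. Only consumers with $v_Y\ge1-\delta$ ever search, so actual profit is
within $\delta^n$ of monopoly profit at every price. For small $\delta$, its
maximum therefore lies in that neighbourhood. There the two profits differ by
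an affine function of $p$, so the first-order condition identifies the maximum.
\end{proof}

For $n=9$, the search cost is close to $0.9$ and both prices are at most
$0.75$. Then $P_i-s+w<0$ for all $w\in[0,1-s]$, so the left side of~(\ref{H})
is zero. The original hypothesis holds for both firms, yet $P_X$ rises.

Nor can the original statement be rescued by continuing the formula for a
density beyond its support. For $n=1$, both valuations are uniform, and setting
$f_i=1$ everywhere would make~(\ref{H}) hold at every $w$. Again $P_X$ rises.

\section{Extensions}
\label{sec:extensions}

The proof also shows when a price falls strictly. Consumers with $w=0$ have
mass $F_j(P_j)$. If $P_i+s$ is below the top of the support of $f_i$, then they
contribute $-\mu_jF_j(P_j)f_i(P_i+s)$ to the expectation in~(\ref{shift}).
Whenever this is negative, the hypotheses of Theorem~\ref{thm:main} give
$\frac{dP_i}{ds}<r_i\frac{dP_j}{ds}\le0$.

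Uniform valuations violate~(\ref{H}) at outside options with $x<1<y$. For
symmetric firms this does no harm, because the second step of the proof uses
only $\partial M_i/\partial s\le0$. Suppose that the firms have equal shares
and a common cost $c$, cdf $F$, density $f$ and price $P$, and that some
consumers switch. Then
\begin{align*}
2\,\E\left[\frac{\partial m_i}{\partial s}\right]
&=\int_{P+s}^1\left[f(v-s)+(P-c)f'(v-s)\right]f(v)\,dv\\
&\qquad-\int_P^{1-s}f(v+s)f(v)\,dv-F(P)f(P+s)\\
&=(P-c)\int_{P+s}^1f'(v-s)f(v)\,dv-F(P)f(P+s),
\end{align*}
where the cancellation comes from shifting $v$ by $s$. In a symmetric
equilibrium,~(\ref{H}) may therefore be replaced by the assumption that $f$ is
weakly decreasing above $P$. This covers uniform and truncated exponential
valuations, the two examples in \cite{heinsalu2020}.

\section{Discussion}
\label{sec:discussion}

Like the original, the theorem is local and takes a stable equilibrium with
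strategic complements as given. Its density condition says that, at every
outside option, the visitors lost to costlier search matter more for marginal
profit than the customers retained. Proposition~\ref{prop:example} shows why
some such balance is needed. A firm without visitors has nobody to hold up, so
costlier search only shields it from its rival, and its price may rise.

\end{document}
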